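# Uniqueness and non-uniqueness for nonnegative solutions of Trudinger's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Cauchy–Dirichlet problem for Trudinger's equation $\partial_t u^{p-1}=\Delta_p u$ can have more than one solution. For every $p\ne2$ and every bounded $C^1$ domain in $\mathbb R^n$, $n\ge2$, we construct two different solutions that are positive inside, Hölder continuous up to the boundary, and equal on the whole parabolic boundary. In the opposite direction, we prove the comparison principle for nonnegative solutions in the energy class when $p>4/3$, with no positivity or regularity assumption on the data. For all $p>1$ we also prove it in Hölder classes with exponent above $(1-2/p)^2$.

## 1. Introduction

Let $1<p<\infty$ and $\Omega_T=\Omega\times(0,T)$. We study nonnegative solutions of

$$\partial_t(u^{p-1})-\Delta_pu=0,\qquad \Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u).\tag{1}$$

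A *solution* is a continuous function $u\ge0$ with $\nabla u\in L^p_{\rm loc}$ that satisfies (1) in distributions. *Subsolutions* and *supersolutions* are defined in the same way with $\le$ and $\ge$.

The local theory is well developed. Harnack's inequality holds [Tr, KK]. Kuusi, Laleoglu, Siljander and Urbano [KLSU, KSU] proved that nonnegative weak solutions are Hölder continuous, so our notion of solution agrees with theirs. Later work covers signed solutions and boundary regularity [BDL], gradient continuity [BDGLS], and the characterization of Harnack's inequality by doubling and Poincaré inequalities [EK].

Whether a solution is determined by its initial and boundary values is a long-standing question; see [LL, LPS, AP]. The difficulty is that one cannot add constants to solutions, and $\partial_tu^{p-1}$ is a priori only a distribution. Uniqueness or comparison was known under each of the following additional assumptions.

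- The lateral data do not depend on time (Otto [O]), or are monotone in time [ALP].
- The solutions or the lateral data are bounded away from zero (Ivanov–Mkrtychan–Jäger [IMJ], Lindgren–Lindqvist [LL], Bögelein–Strunk [BS]).
- There is a strict gap between the boundary data (Anttila–Lindqvist–Parviainen [ALP]).
- The data are $C^2$ and $p\ge2$ (Lindqvist–Parviainen–Sarsa [LPS], and [ALP] for signed solutions).
- The solutions have finite energy and the lateral data are Hölder continuous in time, with exponent greater than $1/p$ if $p<2$ and greater than $(2p-2)/(3p-2)$ if $p\ge2$ (Anttila–Parviainen [AP], also for signed solutions).

Our first result is that uniqueness fails in general. We know of no earlier counterexample.

**Theorem A.** *Let $n\ge2$ and $p\ne2$, and let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain. There are two solutions $U\ne V$ of (1), positive in $\Omega_T$ and Hölder continuous on $\overline{\Omega_T}$, that have the same values $g$ on the parabolic boundary. One can take $0\le g\le1$, with $g=1$ outside an arbitrarily small neighbourhood of a given point of $\partial\Omega\times(0,T)$.*

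Thus, for $n\ge2$, the heat equation is the only equation of the family (1) whose solutions are determined by continuous boundary values. The next two results give classes in which uniqueness does hold.

**Theorem B.** *Let $p>4/3$ and let $\Omega\subset\mathbb R^n$, $n\ge1$, be any open set. Let $u$ be a subsolution and $v$ a supersolution in $\Omega_T$. Suppose that $(u-v)_+\in L^p(0,T;W^{1,p}_0(\Omega))$ and that $(u-v)_+(\cdot,t)\to0$ in $L^p_{\rm loc}(\Omega)$ as $t\to0$. Then $u\le v$.*

For nonnegative solutions of finite energy and $p>4/3$, this removes all the assumptions on the data listed above.

**Theorem C.** *Let $p>1$ and let $\Omega$ be a bounded Lipschitz domain. Let $u$ be a subsolution and $v$ a supersolution with the initial condition of Theorem B. If*

$$u-v\le C\operatorname{dist}(x,\partial\Omega)^\alpha\quad\text{for some }\alpha>(1-2/p)^2,$$

*then $u\le v$. In particular, uniqueness holds among solutions in $C(\overline{\Omega_T})$ that are uniformly $C^\alpha$ in $x$.*

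By Theorem B, the two solutions in Theorem A cannot both have finite global energy when $p>4/3$. We do not settle the energy class for $p\le4/3$ or for signed solutions, nor Theorem A for $n=1$.

**Methods.** Theorems B and C follow from a new entropy inequality for pairs of solutions. Its algebraic core is the Stroock–Varopoulos inequality.

Theorem A rests on a failure of Jensen's inequality. For periodic data $h>0$ on a half-space, think of the value $M(h)$ of the solution at infinity as a nonlinear mean of $h$. If $p=2$, then $M(\sqrt h)\le\sqrt{M(h)}$. For $p\ne2$ we construct barriers that reverse this inequality, and we then iterate the gain over infinitely many scales. The periodic $p$-harmonic function in Section 5, and the plan of iterating a defect of a nonlinear mean with a stopping rule, come from Wolff's work on Fatou's theorem [W]; see also Lewis [Le].

## 2. Notation and quoted facts

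Put $m=p-1$, $A(\xi)=|\xi|^{p-2}\xi$ and $\omega=(1-2/p)^2$. Equation (1) is invariant under $u\mapsto cu$, rigid motions, and the dilations $(x,t)\mapsto(\ell x,\ell^pt)$. Besides standard Caccioppoli estimates, we use the following facts.

**(F1)** Let $\Omega$ be connected. A supersolution that is positive at $(x_0,t_0)\in\Omega_T$ is positive in $\Omega\times(t_0,T)$. For solutions, $u(x_0,t_0)\le C\min_Ku$ on each compact $K\subset\Omega\times(t_0,T)$, with $C$ independent of $u$. These statements follow by chaining the expansion of positivity and Harnack's inequality [BDL, KK].

**(F2)** On a bounded Lipschitz domain, positive Lipschitz data on the parabolic boundary admit a solution of finite energy [AL]. It obeys the maximum and minimum principles and is continuous up to the initial and lateral boundaries. Away from $t=0$ it satisfies a Hölder estimate up to the lateral boundary. This estimate depends on the data only through their supremum and their Hölder exponent and norm [BDL, Theorems 1.1–1.3].

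**(F3)** Let $P$ be bounded and upper semicontinuous. Suppose $\Delta_p\varphi\ge0$ at every point where a $C^2$ function $\varphi$ touches $P$ from above with $\nabla\varphi\ne0$. Then $P$ is $p$-subharmonic [JLM]. Hence it is a weak subsolution in $W^{1,p}_{\rm loc}$ and equals its essential upper limit everywhere [HKM, Chapter 7].

## 3. The entropy inequality

Fix $d>1$ with $\omega d<1$, and put $s=md$. Choose an integer $N\ge s+p+2$ so large that

$$\theta:=(1-\omega)(1-1/N)>1-1/d.\tag{2}$$

For $u,v\ge0$ define

$$E(u,v)=u^s\bigl(1-(v/u)^{m/N}\bigr)^N\ \text{ if }u>v,\qquad E(u,v)=0\ \text{ otherwise}.$$

This function is continuous, and $0\le E\le(u-v)_+^s$.

**Proposition 1.** *Let $u$ be a subsolution and $v$ a supersolution in $\Omega_T$. Let $0\le\chi\in W^{1,p}(\Omega)\cap L^\infty$ have compact support. Then, for $0<t_1<t_2<T$,*

$$\int_\Omega E(u,v)\chi^p\,dx\,\Big|_{t_1}^{t_2}\le C(p,d,N)\int_{t_1}^{t_2}\!\!\int_\Omega(u-v)_+^s|\nabla\chi|^p\,dx\,dt.\tag{3}$$

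*Proof.* Suppose first that $v>0$. Put $a=u^m$ and $b=v^m$. Then $E(u,v)=\eta(a,b)$, where

$$\eta(a,b)=a^{d-1}(a^{1/N}-b^{1/N})_+^N.$$

On $[0,\infty)\times(0,\infty)$ this function is $C^2$, and $\eta_a\ge0\ge\eta_b$.

Mollify the two differential inequalities in time, test them with $\eta_a(a_\varepsilon,b_\varepsilon)\chi^p$ and $\eta_b(a_\varepsilon,b_\varepsilon)\chi^p$, and add. The mollifications $a_\varepsilon,b_\varepsilon$ converge locally uniformly. Their gradients converge in $L^p_{\rm loc}$ on the open set $\{u>0\}$, which contains $\{u\ge v\}$. In the limit,

$$\int\eta\chi^p\,\Big|_{t_1}^{t_2}+\iint\mathcal D\,\chi^p\le p\iint|\mathcal F|\,\chi^m|\nabla\chi|,\tag{4}$$

where

$$\mathcal D=A(\nabla u)\cdot\nabla\eta_a+A(\nabla v)\cdot\nabla\eta_b,\qquad \mathcal F=\eta_aA(\nabla u)+\eta_bA(\nabla v).$$

Both vanish outside $\{u>v\}$. On that set put

$$\rho=(b/a)^{1/N},\qquad\kappa=\frac\rho{1-\rho},\qquad R=\Bigl(1-\frac1N\Bigr)(\kappa^2+\kappa).$$

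Differentiation gives $a\eta_a=(d+\kappa)\eta$, $b\eta_b=-\kappa\eta$, and

$$\begin{aligned}a^2\eta_{aa}&=\bigl(R+2(d-1)\kappa+d(d-1)\bigr)\eta,\\ ab\,\eta_{ab}&=-\bigl(R+(d-1)\kappa\bigr)\eta,\\ b^2\eta_{bb}&=R\eta.\end{aligned}$$

With $\xi=\nabla\log u$ and $\zeta=\nabla\log v$, we have

$$\mathcal D/m=a^2\eta_{aa}|\xi|^p+ab\,\eta_{ab}\bigl(A(\xi)\cdot\zeta+A(\zeta)\cdot\xi\bigr)+b^2\eta_{bb}|\zeta|^p.$$

Let $X=|\xi|^{p/2}$, $Y=|\zeta|^{p/2}$ and $Z=Y-X$. Cauchy–Schwarz, applied to $\int_{|\xi|}^{|\zeta|}r^{p/2-1}dr$, gives the Stroock–Varopoulos inequality

$$(|\xi|-|\zeta|)(|\xi|^m-|\zeta|^m)\ge\frac{4m}{p^2}Z^2=(1-\omega)Z^2.$$

Therefore $A(\xi)\cdot\zeta+A(\zeta)\cdot\xi\le2XY+\omega Z^2$. Substituting,

$$\frac{\mathcal D}{m\eta}\ge d(d-1)X^2-2(d-1)X\kappa Z+\theta(\kappa Z)^2+\bigl(\theta-\omega(d-1)\bigr)\kappa Z^2.$$

By (2), the first three terms form a positive definite quadratic form in $(X,\kappa Z)$. Also $\theta>(d-1)/d>\omega(d-1)$. Since $\rho\le\min(1,\kappa)$, it follows that

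$$\mathcal D\ge c\,\eta\,(|\xi|^p+\rho|\zeta|^p).$$

The formulas for $\eta_a$ and $\eta_b$ give

$$|\mathcal F|\le\frac{d\,\eta}{1-\rho}\,(|\xi|^m+\rho|\zeta|^m).$$

By Young's inequality, the right side of (4) is at most

$$\iint\mathcal D\chi^p+C\iint_{\{u>v\}}\eta(1-\rho)^{-p}|\nabla\chi|^p.$$

Finally, $\eta(1-\rho)^{-p}=u^s(1-\rho)^{N-p}\le(u-v)^s$, because $\rho\ge v/u$ and $N-p\ge s$. This proves (3) when $v>0$.

In general, we work on each component of $\Omega$. By (F1) there is $t_0\in[0,T]$ such that $v=0$ for $t<t_0$ and $v>0$ for $t>t_0$. For times before $t_0$, apply (3) with the constant supersolution $\delta$ and let $\delta\to0$. Continuity joins the two time intervals. ∎

**Proof of Theorem B.** Take $d=p/(p-1)$, so that $s=p$. The condition $\omega d<1$ reads $(p-2)^2<p(p-1)$, that is, $p>4/3$.

Put $\psi(x)=\|(u-v)_+(x,\cdot)\|_{L^p(0,T)}$. Then $\psi\in W_0^{1,p}(\Omega)$. To see this, approximate $(u-v)_+$ by smooth compactly supported functions $f$ and use $\bigl|\nabla\|f\|_{L^p_t}\bigr|\le\|\nabla f\|_{L^p_t}$. Letting $t_1\to0$ in (3) gives

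$$\int E(u,v)(x,t)\,\chi^p\,dx\le C\int\psi^p|\nabla\chi|^p\,dx.$$

Choose compactly supported $\psi_j$ with $0\le\psi_j\le\psi$ and $\psi_j\to\psi$ in $W^{1,p}$ and a.e. Take $\chi_j=\psi_j/(\psi+\varepsilon)$. Then

$$\psi|\nabla\chi_j|\le|\nabla\psi_j-\chi_j\nabla\psi|\longrightarrow\frac{\varepsilon}{\psi+\varepsilon}|\nabla\psi|\quad\text{in }L^p.$$

The limit tends to $0$ in $L^p$ as $\varepsilon\to0$, because $\nabla\psi=0$ a.e. on $\{\psi=0\}$. By Fatou's lemma, $E(u,v)(\cdot,t)=0$ a.e. on $\{\psi>0\}$. On $\{\psi=0\}$ we have $u\le v$ by definition and continuity. ∎

**Proof of Theorem C.** We may assume $\alpha<1$. Choose $d$ with $\omega d<1<\alpha d$. In (3), take $\chi=\min\{1,(\operatorname{dist}(x,\partial\Omega)/r-1)_+\}$ and let $t_1\to0$. The right side is at most $Cr^{\alpha md+1-p}=Cr^{m(\alpha d-1)}$, which tends to $0$ with $r$. ∎

## 4. Comparison with barriers

From now on $n\ge2$. For smooth $\phi$ with $\nabla\phi\ne0$, put

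$$\mathcal L\phi=m\phi_t-\Delta_p\phi-m|\nabla\phi|^p,$$

so that $\partial_te^{m\phi}-\Delta_pe^\phi=e^{m\phi}\mathcal L\phi$.

**Lemma 2.** *Let $u>0$ be a solution and $\phi\in C^2$. If $\log u-\phi$ has an interior local maximum at a point where $\nabla\phi\ne0$, then $\mathcal L\phi\le0$ there. At such a local minimum, $\mathcal L\phi\ge0$.*

*Proof.* Suppose that $\mathcal L\phi>0$ at a maximum point $X_0=(x_0,t_0)$. For a small cylinder $Q$ centred at $X_0$ and a suitable constant $c$, the function $v=\exp(\phi+|X-X_0|^4+c)$ is a supersolution in $Q$, with $u<v$ on $\partial Q$ and $u(X_0)>v(X_0)$. Apply (3) with $\chi=1$ near the spatial projection of $\{u\ge v\}\cap Q$. It gives $u\le v$ in $Q$, a contradiction. Minima are treated symmetrically. ∎

Write $x=(x',x_n)$, $z=(x',t)$ and $|z|=\max(|x'|,|t|^{1/p})$. Given a Lipschitz function $\gamma(x')$, we label points by $(z,y)$, where $y=x_n-\gamma(x')$. Put

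$$Q_L(z_0)=\{|z-z_0|\le L,\ 0\le y\le L\}.$$

The *base* of this box is the part where $y=0$. A *positive solution on the box* is a positive continuous function on it that solves (1) in the interior.

**Lemma 3.** *Let $0<r<1<R$ and $\operatorname{Lip}\gamma\le1/10$. Let $u$ be a positive solution on $Q_{10R}(z_0)$ with $u(z,0)\ge1$ for $|z-z_0|\le r$. Then*

$$\log u\bigl((x',t_0),y\bigr)\ge-C(r,R)\quad\text{whenever }|x'-x_0'|\le y\le R.$$

*The constant depends only on $r,R,n,p$.*

*Proof.* Assume $z_0=0$ and $\gamma(0)=0$. For $x_n>-r/4$ put

$$f=1-\frac{x_n}{4R}-\frac{|x'|^2}{(r/2+2x_n)^2}-\frac{t^2}{(r/2)^{2p}},$$

and let $D=\{x_n>-r/4,\ f>0,\ y\ge0\}$. On $D$ we have $|x'|\le1.04(r/2+2x_n)$ and $-|x'|/10\le x_n\le4R$. Hence $\overline D$ is a compact subset of $Q_{10R}(0)\cap\{x_n>-r/4\}$, and $D$ meets the base only where $|z|\le r$.

If $\nabla_{x'}f=0$, then $x'=0$ and $\partial_nf=-1/(4R)$. So $|\nabla f|\ge c>0$ on $\overline D$. For a large constant $\Gamma$ we therefore have

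$$\mathcal L(-\Gamma/f)\le C\Gamma f^{-2}+C\Gamma^{p-1}f^{1-2p}-c\Gamma^pf^{-2p}<0\quad\text{on }D.$$

The function $\log u+\Gamma/f$ tends to $+\infty$ as $f\to0$. By Lemma 2, its minimum over $D$ is attained on the base, where it is nonnegative. At the points in the statement, $0.9y\le x_n\le1.1y$, so $f\ge1/3$. Thus $\log u\ge-3\Gamma$ there. ∎

**Definition.** An *upper barrier* is a function $S(z,y)$, smooth in a neighbourhood of $\{y\ge0\}$, with the following properties.

- It depends only on $(x_1,t,y)$ and is periodic in $x_1$ and in $t$.
- It is independent of $t$ for $y\ge2$, and converges uniformly to a constant $S(\infty)$ as $y\to\infty$.
- In flat coordinates $y=x_n$, it satisfies $\nabla S\ne0$ and $\mathcal LS>0$ on $\{y\ge0\}$.

A *lower barrier* is defined in the same way with $\mathcal LS<0$.

**Lemma 4.** *Fix a barrier $S$ and numbers $\delta,R,M>0$. For all sufficiently large $L$ the following holds. Let $\operatorname{Lip}\gamma\le1/L$, and let $u$ be a positive solution on some $Q_L(z_0)$.*

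*(a) Suppose $S$ is an upper barrier, $\log u\le S$ on the base, and $\log u\le M$ on the box. Then $\log u(z_0,y)\le S(z_0,y)+\delta$ for $0\le y\le R$.*

*(b) Suppose $S$ is a lower barrier and $\log u\ge S$ on the base. Then $\log u(z_0,y)\ge S(z_0,y)-\delta$ for $0\le y\le R$.*

*Proof.* (a) Suppose the claim fails for $u_j,\gamma_j,z_j$ with $L_j\to\infty$. After translations, using periodicity, we may assume that $z_j$ is bounded and $\gamma_j\to0$ locally uniformly. Let

$$w(X)=\limsup_{j\to\infty,\ X'\to X}\log u_j(X')\in[-\infty,M]$$

be the upper half-relaxed limit on the closed half-space. For the rest of the proof $y=x_n$. By assumption, $w\ge S+\delta$ at some point.

*Step 1: the strip $y<4$.* Put $\langle z\rangle=(1+|x'|^2+t^2)^{1/2}$. By periodicity we can fix $0<\eta<\delta/4$ such that, for all small $\beta>0$, the function

$$\phi=S+\eta y+\beta\langle z\rangle$$

satisfies $\nabla\phi\ne0$ and $\mathcal L\phi>0$ for $-\eta\le y\le4$.

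For large $j$, Lemma 2 shows that $\log u_j-\phi$ attains its maximum over $\{\gamma_j\le y\le4,\ \langle z\rangle\le\beta^{-2}\}$ on the boundary of this set. On the bottom it is at most $o(1)$ as $j\to\infty$. On the sides it is negative if $\beta$ is small. Letting $j\to\infty$ and then $\beta\to0$ gives

$$w\le S+\eta y+\mu\quad\text{for }0\le y<4,\qquad\text{where }\ \mu=\Bigl(\sup_z(w-S)(z,4)-4\eta\Bigr)_+.\tag{5}$$

*Step 2: the region $y\ge3$.* Take the supremum of all translates of $w$ in $t,x_2,\dots,x_{n-1}$ and by periods in $x_1$. Let $\bar w(x_1,y)$ be its upper semicontinuous envelope.

The property of Lemma 2 at maxima passes to $w$ and to $\bar w$, by the standard stability of viscosity subsolutions [CIL, §§4, 6]. Put $P=e^{\bar w}\ge0$. A function with nonzero gradient can touch $P$ from above only where $P>0$. Since $P$ is independent of time, (F3) shows that it is a bounded weak subsolution of the $p$-Laplace equation.

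For $y>2$, the function $Q=e^{S+\mu+7\eta/2}$ is a bounded supersolution of that equation. By (5), $P<Q$ near $y=3$.

Regard $P$ and $Q$ as functions on the half-cylinder obtained by identifying periods in $x_1$. Use cutoffs $\chi_k(y)$ equal to $1$ on $[3,k]$ and decreasing linearly to $0$ on $[k,2k]$. Since $\int_k^{2k}|\chi_k'|^p\to0$, Caccioppoli's inequality gives $\nabla P,\nabla Q\in L^p(\{y>3\})$. Testing with $(P-Q)_+\chi_k$ on $\{y>3\}$ and letting $k\to\infty$ yields

$$\int_{\{P>Q,\ y>3\}}\bigl(A(\nabla P)-A(\nabla Q)\bigr)\cdot(\nabla P-\nabla Q)=0.$$

Hence $(P-Q)_+$ is constant on $\{y>3\}$, and so it vanishes there. Thus $w\le S+\mu+7\eta/2$ for $y\ge3$.

The definition of $\mu$ now gives $\mu\le(\mu-\eta/2)_+$, so $\mu=0$. Therefore $w\le S+4\eta<S+\delta$ everywhere, a contradiction.

(b) By Lemma 3, for each $R'>1$ we have $\log u_j\ge-C(R')$ on any given bounded part of $\{y\le R'\}$ once $j$ is large. The constant does not depend on that bounded part. This replaces the bound $M$ in Step 1, and it keeps the lower envelope $\underline w$ above $-\infty$. Now repeat the proof with signs reversed, taking $P=\min(e^{\underline w},C)$ with $C>\sup e^S$. ∎

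## 5. Barriers that violate Jensen's inequality

**Proposition 5.** *Let $p\ne2$. There are $\tau\in(0,1/4)$, $\Pi>0$, and functions $H_q(x_1,t)$, $0\le q\le1$, that are jointly Lipschitz in $(q,x_1,t)$ and $\Pi$-periodic in $x_1$, such that:*

*(i) $H_1=0$, and $\max_{x_1}H_q(x_1,t)\ge0$ for all $q$ and $t$;*

*(ii) for each $q<1$ there is an upper barrier $S_q$ with $S_q(\cdot,0)=H_q$, $|S_q|\le\frac12$ and $S_q(\infty)\le0$;*

*(iii) there is a lower barrier $S^-$ with $S^-(\cdot,0)\le\frac12H_0$ and $S^-(\infty)=2\tau$.*

*Proof.* We work in the plane $(x,y)=(x_1,x_n)$. Put $c_+=m$ and $c_-=2^{p-2}m$, and note that $c_+\ne c_-$.

*Step 1: Wolff's solution.* Let $\vartheta(x)$ solve $\vartheta'=m/(\sin^2\vartheta+m\cos^2\vartheta)$, and put $r=\exp\bigl(\frac{2-p}{2m}\sin^2\vartheta\bigr)$. Differentiation gives

$$(r\sin\vartheta)'=r\cos\vartheta,\qquad(r^m\cos\vartheta)'=-mr^m\sin\vartheta.$$

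Thus $W=e^{-y}r\sin\vartheta$ satisfies $\Delta_pW=0$ and $|\nabla W|=e^{-y}r>0$. It is periodic in $x$, with some period $\Pi$.

With $\xi=\nabla W(x,0)$, define $\alpha(x)=\partial_{\xi_2}A_2(\xi)>0$ and

$$\beta(x)=\partial^2_{\xi_2}A_2(\xi)=(p-2)|\xi|^{p-4}\xi_2\Bigl(3+(p-4)\frac{\xi_2^2}{|\xi|^2}\Bigr),\qquad k_\pm(x)=\sqrt{\frac{c_\pm}{2\alpha(x)}}.$$

The last factor in $\beta$ is positive, and $\xi_2$ takes both signs. Hence there is a closed interval $I$ of positive length, with centre $x_0$, on which $(k_+-k_-)\beta>0$.

*Step 2: a stationary corrector.* Let $\mathcal M\psi=\operatorname{div}(DA(\nabla W)\nabla\psi)$ be the linearization of $\Delta_p$ at $W$. We construct a smooth $\Pi$-periodic $\psi$ such that

$$\mathcal M\psi>0\ \text{ for }y\ge0,\qquad\psi=1+W^2\ \text{ for }y\ge2,\qquad\psi(x,0)\le-1\ \text{ for }x\notin I+\Pi\mathbb Z.\tag{6}$$

Put $f=2-y-(x-x_0)^2/\varrho(y)^2$. Here $\varrho>0$ is smooth, $\varrho\ge\Pi$ on $[\frac12,1]$, and $\varrho(0)$ is so small that $\{f(\cdot,0)>0\}\subset I$. The gradient of $f$ never vanishes. For large $\Gamma$ it follows that

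$$\mathcal M(e^{-\Gamma/f})\ge e^{-\Gamma/f}(c\Gamma^2f^{-4}-C\Gamma f^{-3})>0$$

on the bounded set $\{f>0,\ y\ge0\}$.

Extend $e^{-\Gamma/f}$ by zero, and let $\psi_1$ be the sum of its translates by $\Pi\mathbb Z$. Then $\mathcal M\psi_1\ge0$, with strict inequality for $\frac12\le y\le1$. Let $\chi(y)$ be smooth, equal to $1$ for $y\le\frac12$ and to $0$ for $y\ge1$. Since $\mathcal M(W^2)=2m|\nabla W|^p>0$, the function

$$\psi=1+W^2-C_1\chi+C_2\psi_1$$

satisfies (6) if we choose first $C_1$ and then $C_2$ large.

By (6) we can choose a smooth $\Pi$-periodic $\zeta(x)$, supported where $(k_+-k_-)\beta>0$ and large on $I$, such that

$$\frac{(k_+-k_-)\beta\zeta^2}{4\alpha}\ge2+2\psi(x,0)\quad\text{for all }x.\tag{7}$$

*Step 3: an oscillating boundary layer.* Fix a sign, and write $c=c_\pm$, $k=k_\pm$ and $\mu=(1+i)k$. Then $\alpha\mu^2=ic$. In the variables $(x,Y,\Theta)$ define

$$\Phi_1=\zeta\operatorname{Re}e^{i\Theta-\mu Y},\qquad
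\Phi_2=\frac{\beta\zeta^2}{4\alpha}\Bigl[ke^{-2kY}+\operatorname{Re}\Bigl(\mu e^{2i\Theta}\bigl(e^{-2\mu Y}-e^{-\sqrt2\mu Y}\bigr)\Bigr)\Bigr].$$

We have

$$\partial_Y\Phi_1\,\partial_Y^2\Phi_1=-\zeta^2\bigl[k^3e^{-2kY}+\tfrac12\operatorname{Re}(\mu^3e^{2i\Theta-2\mu Y})\bigr],$$

and therefore

$$(c\,\partial_\Theta-\alpha\,\partial_Y^2)\Phi_1=0,\qquad(c\,\partial_\Theta-\alpha\,\partial_Y^2)\Phi_2=\beta\,\partial_Y\Phi_1\,\partial_Y^2\Phi_1.\tag{8}$$

At $Y=0$, the value $\Phi_1=\zeta\cos\Theta$ is the same for both signs, while $\Phi_2=k_\pm\beta\zeta^2/(4\alpha)$.

Let $\nu=\frac14\min_{x,\pm}k_\pm$. Then $\Phi_1$, $\Phi_2$ and their derivatives are $O(e^{-2\nu Y})$. Put $Y=y/\varepsilon^2$, $\Theta=t/\varepsilon^4$, and

$$Z^\pm=W^\pm+\chi(y)\bigl[\varepsilon^3\Phi_1+\varepsilon^4(\Phi_2\mp e^{-\nu Y})\bigr],\qquad W^\pm=W\mp\varepsilon^4\psi.$$

By (6) and (7),

$$Z^-\le Z^+\ \text{ on }y=0,\qquad Z^\pm\to\mp\varepsilon^4\ \text{ as }y\to\infty.\tag{9}$$

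We claim that for small fixed $\varepsilon$ there is $\kappa>0$ such that

$$\pm\bigl(c_\pm Z_t^\pm-\Delta_pZ^\pm\bigr)\ge\kappa|\nabla Z^\pm|^p>0\quad\text{for }y\ge0.\tag{10}$$

For $0\le y\le\frac12$, the chain rule and Taylor's formula give

$$\begin{aligned}
\nabla Z^\pm&=\nabla W^\pm+\varepsilon\,\partial_Y\Phi_1\,e_2+O(\varepsilon^2e^{-\nu Y}),\\
D^2Z^\pm&=D^2W^\pm+\bigl(\varepsilon^{-1}\partial_Y^2\Phi_1+\partial_Y^2\Phi_2\mp\nu^2e^{-\nu Y}\bigr)e_2\otimes e_2+O(\varepsilon e^{-\nu Y}),\\
\partial_{\xi_2}A_2(\nabla Z^\pm)&=\alpha+\varepsilon\beta\,\partial_Y\Phi_1+O\bigl(\varepsilon^2(1+Y)\bigr).
\end{aligned}$$

Also $Z_t^\pm=\varepsilon^{-1}\partial_\Theta\Phi_1+\partial_\Theta\Phi_2$. Insert these in $\Delta_pZ=\operatorname{tr}(DA(\nabla Z)D^2Z)$ and use (8). The result is

$$c_\pm Z_t^\pm-\Delta_pZ^\pm=-\Delta_pW^\pm\pm\nu^2\,\partial_{\xi_2}A_2(\nabla Z^\pm)\,e^{-\nu Y}+O(\varepsilon e^{-\nu Y}).$$

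The middle term dominates the error, because $\partial_{\xi_2}A_2(\nabla Z^\pm)$ is bounded below by a positive constant. Moreover,

$$-\Delta_pW^\pm=\pm\varepsilon^4\mathcal M\psi+O(\varepsilon^8)\quad\text{for }0\le y\le2.$$

For $\frac12\le y\le2$, the difference $Z^\pm-W^\pm$ is $O(\varepsilon^8)$ in $C^2$. This proves (10) for $y\le2$.

For $y\ge2$ we have $Z^\pm=W\mp\varepsilon^4(1+W^2)$, and so

$$-\Delta_pZ^\pm=\pm2m\varepsilon^4(1\mp2\varepsilon^4W)^{p-2}|\nabla W|^p.$$

This completes the proof of (10).

For $0\le q\le\frac12$, let $Z_q^+$ be $Z^+$ with $\zeta$ replaced by $(1-2q)\zeta$. The proof of (10) is uniform in $q$. We fix $\varepsilon$ so small that also $\max_xZ_q^+(x,0,t)>0$ for all $q$ and $t$. This is possible because $\max_xW(x,0)>0$.

*Step 4: scaling.* For small $\rho>0$ and $0\le q\le\frac12$, set

$$S_q=\rho\,Z_q^+(x,y,\rho^{p-2}t),\qquad S^-=\frac\rho2\,Z^-(x,y,\rho^{p-2}t).$$

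By the choice of $c_\pm$,

$$\begin{aligned}\mathcal LS_q&=\rho^m\bigl[c_+\partial_tZ_q^+-\Delta_pZ_q^+-m\rho|\nabla Z_q^+|^p\bigr],\\
\mathcal LS^-&=(\rho/2)^m\bigl[c_-\partial_tZ^--\Delta_pZ^--\tfrac{m\rho}2|\nabla Z^-|^p\bigr].\end{aligned}$$

If $m\rho<\kappa$, then (10) shows that $S_q$ is an upper barrier and $S^-$ is a lower barrier.

For $\frac12\le q\le1$ put $S_q=(2-2q)S_{1/2}$. Since $S_{1/2}$ is independent of time, $\mathcal LS_q\ge(2-2q)^m\mathcal LS_{1/2}>0$ for $q<1$.

Finally let $H_q=S_q(\cdot,0)$ and $\tau=\rho\varepsilon^4/4$, with $\rho$ so small that $|S_q|\le\frac12$ and $\tau<\frac14$. Properties (i) and (ii) hold by construction, and (iii) follows from (9). ∎

## 6. Proof of Theorem A

### 6.1. Choice of constants

Let $q(s)$ equal $0$ for $s\le0$ and $1$ for $s\ge\tau/4$. Let $b(s)$ equal $\tau/2$ for $s\le2$ and $\tau$ for $s\ge3$. Let both be linear in between, and put

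$$G(s,z)=b(s)+H_{q(s)}(z).$$

Then $|G|\le1$ and $|G-\tau|\le1$. For some $K\ge1$,

$$|G(s,z)-G(s',z')|\le K(|s-s'|+|z-z'|).$$

We choose the remaining constants in the following order.

1. Put $\delta=\tau/8$. Choose a finite set $\mathcal S$ of the barriers $S_q$, $q<1$, such that every $H_q$, $0\le q\le1$, satisfies $H_q\le S(\cdot,0)+\delta$ for some $S\in\mathcal S$.
2. Choose $R>\max(1,\Pi)$ such that $S(\cdot,R)\le\delta$ for all $S\in\mathcal S$, and $S^-(\cdot,R)\ge2\tau-\delta$.
3. Put $r=\delta/K$ and $C_*=9+C(r,2R)$, with the constant of Lemma 3. Put $B=2C_*+2$.
4. Choose $L\ge20R$ such that Lemma 4 holds for $S^-$ and for all $S\in\mathcal S$, with parameters $\delta$, $2R$ and $M=B+5$.
5. Choose a smooth function $s_0(z)$ with values in $[-B,3]$, such that $s_0(0)=-B$ and $s_0=3$ for $|z|\ge1$. Put $K_0=\max(2K,\operatorname{Lip}s_0)$. Lipschitz constants in $z$ refer to the metric $|z-z'|$.
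6. Choose $\lambda\ge(1+K)K_0L/\delta$.

Since $\partial\Omega$ is $C^1$, a rigid motion and a large parabolic dilation about the given boundary point bring us to the following situation. The cylinder contains $\{|z|\le3,\ 0<y\le3\}$, the base of this set lies in the lateral boundary, and $\operatorname{Lip}\gamma\le1/L$.

### 6.2. The boundary data

Put $\ell_k=\lambda^{-k-1}$ and $D_kz=(x'/\ell_k,\,t/\ell_k^p)$. Define

$$s_{k+1}(z)=s_k(z)+G\bigl(s_k(z),D_kz\bigr),\qquad\sigma_k=s_k-k\tau,\qquad g_k=e^{\sigma_k-3}.$$

Then $|\sigma_{k+1}-\sigma_k|\le1$. Since $\lambda\ge2(1+K)$, induction gives $\operatorname{Lip}s_k\le K_0\lambda^k$. Consequently, if $s=s_k(z_0)$ and $|z-z_0|\le L\ell_k$, then

$$|s_k(z)-s|\le\delta,\qquad|s_{k+1}(z)-s-G(s,D_kz)|\le\delta.\tag{11}$$

Once $s_k\ge\tau/4$, all later increments of the sequence lie in $[\tau/2,\tau]$. They equal $\tau$ once the sequence has reached $3$. Before that, $\sigma_j$ decreases at each step by no more than $s_j$ increases. Thus

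$$s_k(z)\ge\tau/4\quad\Longrightarrow\quad\sigma_k(z)-4\le\sigma_j(z)\le\sigma_k(z)\quad\text{for all }j\ge k.\tag{12}$$

Since $s_{k+1}\le\max(2,s_k+\tau)$, we have $\sigma_k\le3$, with equality for $|z|\ge1$. So $0<g_k\le1$, and we extend $g_k$ by $1$ to the rest of the parabolic boundary. Each $g_k$ is Lipschitz in the Euclidean sense.

If $s_k\ge3$, then $g_{k+1}=g_k$. Otherwise both are at most $e^{1-k\tau}$. Hence

$$|g_{k+1}-g_k|\le e^{1-k\tau},\qquad\operatorname{Lip}g_k\le K_0\lambda^k.$$

It follows that the $g_k$ converge uniformly to a function $g$, and that they are uniformly Hölder continuous, with exponent $\tau/(\tau+\log\lambda)$ in the metric $|z-z'|$.

Using (F2), let $V_N$ be a solution with data $g_N$, and let $U_N$ be a solution with data $g_N+e^{-N\tau}$. On the closed cylinder, $0<V_N\le1$ and $U_N\ge e^{-N\tau}$.

Define the heights $h_k=R\sum_{j\ge k}\ell_j$. They satisfy

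$$h_k-h_{k+1}=R\ell_k,\qquad R\ell_k\le h_k\le2R\ell_k,\qquad h_{k+1}+L\ell_k<h_{k-1}\quad(k\ge1).$$

Also $L\ell_k\le2^{-k-1}$. We shall prove that, for every $N\ge1$,

$$\log V_N(0,h_0)\le-B,\qquad\log U_N(0,h_0)\ge1-B.\tag{13}$$

Lemmas 3 and 4 will be applied after dilating by $1/\ell_k$ and multiplying the solution by a constant. The surfaces $\{y=h\}$ are translates of the graph of $\gamma$, and dilation preserves their Lipschitz constant.

### 6.3. The upper bound for $V_N$

Let $w=\log V_N\le0$. Put $J_k=(h_{k+1},h_k]$ for $k<N$, and $J_N=[0,h_N]$. Define $\sigma(z,y)=\sigma_k(z)$ for $y\in J_k$, and $\sigma(z,y)=\sigma_0(z)$ for $y>h_0$. Let

$$\Lambda=\sup_{Q_2(0)}(w-\sigma)<\infty,\qquad\mu=(\Lambda-B)_+.$$

Thus $w\le\sigma+\mu+B$ on $Q_2(0)$. We prove by downward induction on $k$ that, for $|z|\le2$,

$$w(z,h_k)\le\sigma_k(z)+\mu,\qquad w(z,y)\le\sigma_k(z)+\mu+1\ \text{ for }y\in J_k.\tag{14}$$

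This is trivial for $|z|\ge1$, where $\sigma_k=3$. Fix $|z_0|<1$, and put $s=s_k(z_0)$ and $c=\sigma_k(z_0)+\mu$.

*Case 1: $k=N$ or $s>2$.* Consider the box $Q_{L\ell_k}(z_0)$. By (11) and (12), in this box $\sigma_j(z)\le\sigma_k(z)\le\sigma_k(z_0)+\delta$ for $k\le j\le N$. The only other index that can occur in $\sigma$ is $k-1$. Hence $w\le c+B+2$ on the box. On its base, $w=\sigma_N-3\le c-3+\delta$.

Choose $S\in\mathcal S$ with $0=H_1\le S(\cdot,0)+\delta$, and apply Lemma 4(a) to $w-(c-3+2\delta)$. It gives

$$w(z_0,y)\le c-3+3\delta+\tfrac12\le c\quad\text{for }0\le y\le2R\ell_k.$$

This implies (14).

*Case 2: $k<N$ and $s\le2$.* Consider the box $\{|z-z_0|\le L\ell_k,\ 0\le y-h_{k+1}\le L\ell_k\}$. Only the indices $k-1,k,k+1$ can occur in $\sigma$, so again $w\le c+B+2$ on the box.

Choose $S\in\mathcal S$ with $H_{q(s)}\le S(\cdot,0)+\delta$. On the base, the induction hypothesis and (11) give

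$$w\le\sigma_{k+1}(z)+\mu\le c-\tfrac\tau2+\delta+H_{q(s)}(D_kz)\le c-2\delta+S(D_kz,0).$$

By Lemma 4(a),

$$w(z_0,h_{k+1}+\ell_kY)\le c-\delta+S(D_kz_0,Y)\quad\text{for }0\le Y\le R.$$

The right side is at most $c+1$, and at $Y=R$ it is at most $c$. This proves (14).

For $y>h_0$ we have $w-\sigma\le B$. Together with (14), this gives $\Lambda\le\max(B,\mu+1)$. If $\mu>0$, then $\Lambda=\mu+B$ exceeds both numbers, which is impossible. So $\mu=0$, and (14) with $k=0$, $z=0$ is the first inequality in (13).

### 6.4. The lower bound for $U_N$

We prove by downward induction on $k$ that

$$\log U_N(z,h_k)\ge\tfrac12\min\{s_k(z),2\}-k\tau-C_*\quad\text{for }|z|\le1-2^{-k}.\tag{15}$$

For $k=N$ this follows from $U_N\ge e^{-N\tau}$. Let $k<N$, fix $|z_0|\le1-2^{-k}$, and put $s=s_k(z_0)$.

*Case 1: $s\le0$.* For $|z-z_0|\le L\ell_k$, the induction hypothesis, (11) and Proposition 5(iii) give

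$$\begin{aligned}\log U_N(z,h_{k+1})&\ge\tfrac12\bigl(s+\tfrac\tau2+H_0(D_kz)-\delta\bigr)-(k+1)\tau-C_*\\&\ge S^-(D_kz,0)+\tfrac s2-(k+1)\tau-C_*.\end{aligned}$$

By Lemma 4(b) and the choice of $R$,

$$\log U_N(z_0,h_k)\ge2\tau-2\delta+\tfrac s2-(k+1)\tau-C_*\ge\tfrac s2-k\tau-C_*.$$

*Case 2: $s>0$.* By Proposition 5(i), there is a point $z_1$ with $H_{q(s)}(D_kz_1)\ge0$ that differs from $z_0$ only in the coordinate $x_1$, and by at most $\Pi\ell_k$. For $|z-z_1|\le r\ell_k$, (11) gives

$$s_{k+1}(z)\ge\tau/2-Kr-\delta=\tau/4.$$

For these $z$, (12) yields $\log g_N(z)\ge\sigma_{k+1}(z)-7\ge-k\tau-8$. Since $\Pi\ell_k\le h_k\le2R\ell_k$, Lemma 3 centred at $z_1$ gives

$$\log U_N(z_0,h_k)\ge-k\tau-8-C(r,2R)=1-k\tau-C_*.$$

This proves (15). For $k=0$ it reads $\log U_N(0,h_0)\ge-B/2-C_*=1-B$, which completes the proof of (13).

### 6.5. Passage to the limit

By the maximum and minimum principles, $U_N$ and $V_N$ are constant for $t\le-1$. By (F2) they are therefore uniformly Hölder continuous on the whole closed cylinder. Along a subsequence they converge uniformly to Hölder continuous functions $U$ and $V$. Both limits equal $g$ on the parabolic boundary. By (F1), both are positive inside.

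It remains to check that they solve (1). Let $u_j\to u$ be either sequence. Caccioppoli's inequality bounds $\nabla u_j$ in $L^p_{\rm loc}$. Since $u>0$, it follows that

$$\nabla(u_j^m-u_k^m)=mu^{m-1}\nabla(u_j-u_k)+o(1)\quad\text{in }L^p_{\rm loc}.$$

Test the difference of the two equations with $(u_j^m-u_k^m)\chi$, where $0\le\chi\in C_c^\infty$, using mollification in time. The time term is $-\frac12\iint(u_j^m-u_k^m)^2\chi_t$. It tends to zero as $j,k\to\infty$, and so does the term containing $\nabla\chi$. Hence

$$\iint\chi\,u^{m-1}\bigl(A(\nabla u_j)-A(\nabla u_k)\bigr)\cdot\nabla(u_j-u_k)\longrightarrow0.$$

By the standard monotonicity inequalities for $A$, the gradients converge strongly in $L^p_{\rm loc}$. So $U$ and $V$ are solutions of (1).

Finally, (13) gives $U(0,h_0)\ge e\,V(0,h_0)>0$. Thus $U\ne V$. ∎
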